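\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\newcommand{\Dms}{\Delta m^2_{\textsc{sol}}}
\newcommand{\Dma}{\Delta m^2_{\textsc{atm}}}
\newcommand{\nbb}{$\beta\beta_{0\nu}$}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{Bounding Neutrinoless Double Beta Decay at Nonzero $\theta_{13}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive lower bounds on the neutrinoless double beta decay amplitude
in the $A_4$ model of Hirsch, Ma, Villanova del Moral and Valle,
without the assumption that forces $\theta_{13}=0$ and without
expanding in any small parameter. For normal hierarchy we prove an
algebraic bound that holds for all values of the three CP phases and
is attained when $\theta_{23}=\pi/4$. Over the current $3\sigma$
ranges it gives $|m_{ee}|>0.24\sqrt{\Dma}$, and the constant cannot be
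raised to $0.26$. For a CP conserving Dirac phase we find the exact
minimum, which is $0.52\sqrt{\Dma}$ at maximal $\theta_{23}$. We then
give up the vacuum alignment as well, and obtain the best possible
bound in terms of one ratio $\rho$ of vacuum expectation values, equal
to one in the aligned vacuum. This bound applies to any Majorana mass
matrix and stays positive up to $\rho\simeq2.85$.
\end{abstract}
\maketitle

How slow can neutrinoless double beta decay (\nbb) be? Its observation
would show that neutrinos are Majorana particles~\cite{SV}, but
Majorana masses do not guarantee an observable rate. The light
neutrino exchange amplitude is proportional to the entry $m_{ee}$ of
the mass matrix, and for normal hierarchy (NH) the three contributions
to this entry can cancel~\cite{Vissani}.

A global fit that includes JUNO now favors NH over inverse hierarchy
(IH) at $3.9\sigma$~\cite{fit}. The KamLAND-Zen limit is
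$|m_{ee}|<28$--$122$~meV, depending on the nuclear matrix
element~\cite{KZ}. Oscillation data therefore offer future searches no
guaranteed signal, and one turns to theories of flavor for a lower
bound (see Ref.~\cite{DG} for a survey).

Hirsch, Ma, Villanova del Moral and Valle~\cite{HMVV} found
$|m_{ee}|\geq0.17\sqrt{\Dma}$ for NH in a Higgs triplet model with
$A_4$ symmetry~\cite{A4}. They assumed an aligned vacuum and the
equality of two parameters, $b=c$. Together these give
$\theta_{13}=0$, which is now excluded. They mentioned an extension to
$b\neq c$ but did not carry it out. In a related model Oh and
Baek~\cite{OB} obtained the constant $0.2$ for $b=c$, and values from
$0.1$ to $0.34$ with $b-c$ treated as a perturbation. The closest
later work is by Dev, Gautam and Singh~\cite{DGS}, whose class IIF is
the aligned mass matrix with $b\neq c$. Their random scan reached down
to $|m_{ee}|\simeq0.01$~eV for NH and $0.03$~eV for IH. Ranges of the
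entries of a general mass matrix, and textures with $m_{ee}=0$, were
studied in Refs.~\cite{MR,BZ}. Grimus and Ludl~\cite{GL} observed
numerically that for NH the $ee$ and $\mu\tau$ entries cannot both be
small.

Here we remove the two assumptions of Ref.~\cite{HMVV} in turn. We
first solve the aligned model for arbitrary complex $b$ and $c$ and
prove a lower bound for it. We then determine how far the vacuum can
be misaligned before the bound is lost. All our numbers come from
substitution in the formulas below; no scan is involved.

In the model, the lepton doublets and the charged lepton singlets are
$A_4$ triplets. Three Higgs doublets and three Higgs triplets $\eta_i$
transform as $\mathbf{1},\mathbf{1'},\mathbf{1''}$, and three further
Higgs triplets $\xi_i$ form a $\mathbf{3}$. The charged lepton mass
matrix is diagonal, and~\cite{HMVV}
\begin{equation}
\label{M}
M_\nu=\begin{pmatrix}
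a+b+c & f & e\\
f & a+\omega b+\omega^2c & d\\
e & d & a+\omega^2b+\omega c
\end{pmatrix},
\end{equation}
with $\omega=\ex^{2\pi i/3}$. The parameters $a,b,c$ come from the
vacuum expectation values (VEVs) of the $\eta_i$, and $d,e,f$ from
those of the $\xi_i$. The diagonal entries are arbitrary, and the
phases of $d,e,f$ can be absorbed in the lepton fields. Thus the whole
physical content of the aligned vacuum $d=e=f$ is
\begin{equation}
\label{align}
|d|=|e|=|f| .
\end{equation}

We write $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$,
$\Dms=m_2^2-m_1^2$, and use the combination~\cite{NPZ}
\begin{equation}
\Dma\equiv m_3^2-c_{12}^2m_1^2-s_{12}^2m_2^2 .
\end{equation}
For NH it exceeds $\Delta m_{32}^2$, so our lower bounds also hold in
the normalization of Ref.~\cite{HMVV}. Let $\alpha=\Dms/|\Dma|$ and
\begin{equation}
k=\cot2\theta_{12},\quad \gamma=\cot2\theta_{23},\quad
\epsilon=\tfrac14\alpha\sin2\theta_{12}.
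\end{equation}
The $3\sigma$ NH ranges in Table II of Ref.~\cite{fit} have
$\Dma>2.44\times10^{-3}$~eV$^2$ and lie within
\begin{equation}
\label{box}
\begin{gathered}
0.288\le s_{12}^2\le0.322,\quad 0.0204\le s_{13}^2\le0.0239,\\
|\cos2\theta_{23}|\le0.147,\quad 0<\alpha\le0.0315 .
\end{gathered}
\end{equation}
Hence $0.3809\le k\le0.4682$, $\gamma^2\le0.0221$ and
$\epsilon\le0.00736$. Unless stated otherwise we assume NH and
Eq.~(\ref{box}), and measure masses in units of $\sqrt{\Dma}$. As a
benchmark we take $\theta_{23}=\pi/4$ and the best fit values
$s_{12}^2=0.3047$, $s_{13}^2=0.02218$, $\alpha=0.0300$,
$\sqrt{\Dma}=49.9$~meV.

Up to rephasing, any Majorana mass matrix equals
$V\,\mathrm{diag}(\mu_1,\mu_2,\mu_3)V^T$ with
$V=O_{23}\,\mathrm{diag}(1,1,\ex^{i\delta})\,O_{13}O_{12}$. Here the
$O_{ij}$ are the standard real rotations, and the complex $\mu_i$, of
modulus $m_i$, carry the Majorana phases. Define
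\begin{equation}
\begin{aligned}
P&=c_{12}^2\mu_1+s_{12}^2\mu_2, & W&=\mu_3-P,\\
Q&=s_{12}^2\mu_1+c_{12}^2\mu_2, & N&=P+c_{13}^2W,\\
R&=s_{12}c_{12}(\mu_2-\mu_1).
\end{aligned}
\end{equation}
Since $m_1\ne m_2$, we can choose the overall phase so that $R>0$.
Multiplying out gives
\begin{equation}
\label{entries}
\begin{aligned}
m_{ee}&=P+s_{13}^2W=c_{13}^2P+s_{13}^2\mu_3,\\
f&=c_{13}(c_{23}R+s_{23}s_{13}\ex^{i\delta}W),\\
e&=c_{13}(-s_{23}R+c_{23}s_{13}\ex^{i\delta}W),\\
2\ex^{-i\delta}d&=\sin2\theta_{23}
(\ex^{i\delta}N-\ex^{-i\delta}Q-2\gamma s_{13}R).
\end{aligned}
\end{equation}
One has $Q=P+2kR$ and $\alpha=\re[(\mu_2-\mu_1)(P+Q)^*]$. The two mass
splittings are therefore equivalent to
\begin{equation}
\label{split}
\re P=\epsilon/R-kR,\qquad m_3^2=1+|P|^2+R^2 .
\end{equation}
With $E\equiv\sqrt{|e|^2+|f|^2}$, it follows that
\begin{align}
Q&=2\epsilon/R-P^*,\qquad |Q|^2=|P|^2+4k\epsilon,\label{idQ}\\
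|m_{ee}|^2&=|P|^2+s_{13}^2(1+R^2)-s_{13}^2c_{13}^2|W|^2,\label{idA}\\
|N|^2&=|m_{ee}|^2+(1+R^2)\cos2\theta_{13},\label{idN}\\
E^2&=c_{13}^2(R^2+s_{13}^2|W|^2)\nonumber\\
&=R^2+|P|^2+s_{13}^2-|m_{ee}|^2.\label{idE}
\end{align}
The triangle inequality gives in addition
\begin{equation}
\label{tri}
2|d|\ge\sin2\theta_{23}(|N|-|Q|)-2|\cos2\theta_{23}|s_{13}R .
\end{equation}
None of these relations uses the alignment.

We now impose Eq.~(\ref{align}). In terms of
\begin{equation*}
F=1/R^2,\quad p=P/R,\quad Z=W/R,\quad z=\ex^{i\delta}Z,
\end{equation*}
Eq.~(\ref{split}) becomes
\begin{equation}
\label{split2}
\re p=\epsilon F-k,\qquad F=|p+Z|^2-|p|^2-1,
\end{equation}
and the conditions $|e|=|f|$ and $2|d|=\sqrt2E$ become
\begin{gather}
\gamma(1-s_{13}^2|Z|^2)+2s_{13}\re z=0,\label{C1}\\
|X|^2=2c_{13}^2(1+\gamma^2)(1+s_{13}^2|Z|^2),\label{C2}
\end{gather}
where
\begin{equation*}
X=c_{13}^2z+2ip\sin\delta-2k\ex^{-i\delta}-2\gamma s_{13}.
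\end{equation*}
Conversely, each solution of Eqs.~(\ref{split2})--(\ref{C2}) with
$F>0$ is a mass matrix of the aligned model with the prescribed
oscillation parameters.

These equations can be solved explicitly. Equation~(\ref{C1}) puts $z$
on a circle, or on a line if $\gamma=0$. Write $Z=Z_1+iZ_2$. For
$Z_2\neq0$, Eq.~(\ref{split2}) makes $p$ a linear function of $F$, and
\begin{equation}
\label{uv}
\begin{gathered}
|m_{ee}|^2=|u+Fv|^2/F,\\
u=s_{13}^2Z-k+i\,\frac{1-|Z|^2+2kZ_1}{2Z_2},\\
v=\epsilon+i\,\frac{1-2\epsilon Z_1}{2Z_2}.
\end{gathered}
\end{equation}
For $\sin\delta\neq0$, Eq.~(\ref{C2}) is then a quadratic equation for
$F$. (If $Z_2=0$, Eq.~(\ref{split2}) fixes $F$, and the unknown is
$\im p$ instead.)

Consider first a CP conserving Dirac phase, $\sin\delta=0$, with
arbitrary Majorana phases. Now $p$ drops out of $X$. With
$h=2k\cos\delta+2\gamma s_{13}$, Eqs.~(\ref{C1}) and (\ref{C2}) give
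\begin{equation}
|Z|^2=\frac{2(1+\gamma^2)-h^2/c_{13}^2-h\gamma/s_{13}}
{c_{13}^2-h\gamma s_{13}-2(1+\gamma^2)s_{13}^2}.
\end{equation}
Together with Eq.~(\ref{C1}) this fixes $Z$ up to complex conjugation;
if no such $Z$ exists, the model cannot fit that point. For $Z_2\ne0$
every $F>0$ is allowed, and Eq.~(\ref{uv}) has the exact minimum
\begin{equation}
\label{CPC}
\min|m_{ee}|^2=2\big[\,|u||v|+\re(uv^*)\big]
\end{equation}
at $F=|u|/|v|$. At the benchmark $Z=1.163i$, $u=-0.4243-0.1262i$ and
$v=0.0069+0.4298i$. The minimum of $|m_{ee}|$ is then $0.516$, or
about $26$~meV.

We next allow any $\delta$. Let $(\ell_*,p_*,F_*)$ be the solution,
with $\ell_*>0$ and $0<F_*<3$, of
\begin{equation}
\label{star}
\begin{gathered}
c_{13}^2\ell_*=G(\ell_*)+2\epsilon F_*,\qquad p_*=k-\epsilon F_*,\\
F_*=\ell_*^2+2\ell_*p_*-1,
\end{gathered}
\end{equation}
where
\begin{equation*}
G(x)=c_{13}\sqrt{2(1+\gamma^2)(1+\gamma^2/4+s_{13}^2x^2)} .
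\end{equation*}
We claim that, for all values of the three CP phases,
\begin{equation}
\label{main}
\boxed{\;\frac{|m_{ee}|^2}{\Dma}\ge B^2\equiv
\frac{(p_*+s_{13}^2\ell_*)^2-c_{13}^2\gamma^2/4}
{\ell_*^2+2\ell_*p_*-1}\;}
\end{equation}
For $\gamma=0$ and $\theta_{13},\alpha\to0$ one has $\ell_*=\sqrt2$
and $B=(t^2+2\sqrt2\,t)^{-1/2}$ with $t=\tan2\theta_{12}$, which is
the leading term found in Ref.~\cite{HMVV}. The proof of
Eq.~(\ref{main}) has four steps.

First we check that $B$ is well defined. For $x\ge0$ we have
$0\le G'(x)<0.222$. The equation $c_{13}^2\ell=G(\ell)+2\epsilon F$
thus has a unique positive root $\ell(F)$, and $0<\ell'(F)<0.02$.
Solving at $F=0$ gives $\sqrt2\le\ell(0)<1.49$, so that $\ell<1.72$
for $0\le F\le11.2$. On this interval define
\begin{equation}
\begin{aligned}
q(F)&=\frac{F+1-\ell^2}{2\ell},\\
n(F)&=s_{13}^2-c_{13}^2\big(s_{13}^2\ell^2+\gamma^2/4\big).
\end{aligned}
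\end{equation}
Then $n<0$, and
\begin{equation}
\label{slopes}
\begin{gathered}
q'=\frac1{2\ell}-\ell'\,\frac{F+1+\ell^2}{2\ell^2}
>0.29-0.02\times3.55>0.21,\\
-0.002<n'<0 .
\end{gathered}
\end{equation}
Equation~(\ref{star}) says that $q(F_*)=k-\epsilon F_*$. Since
$q(0)<0$ and $q(3)>0.5>k$, there is exactly one solution. It has
$\ell_*<1.55$, $0.3588<p_*<0.4682$ and $n(F_*)>-0.04$. Using the last
relation in Eq.~(\ref{star}), we can write
\begin{equation}
\label{y}
B^2=s_{13}^2+y,\qquad y=\frac{p_*^2+n(F_*)}{F_*}>0 .
\end{equation}
From $F_*\ge1+2\sqrt2p_*$ we get $y<0.36\,p_*$ and
$B^2\le(p_*+0.038)^2/(1+2\sqrt2p_*)<1/9$. It is therefore enough to
consider matrices with $|m_{ee}|\le1/3$.

Second, we show that such matrices have $R>0.3$. Let
$R_0=\max(R,0.3)$, so that $m_3^2\le12.12R_0^2+|P|^2$. If
$|P|>1.25R_0$, then $m_3<3|P|$ and
$|m_{ee}|>(c_{13}^2-3s_{13}^2)|P|>1/3$. Hence $|P|\le1.25R_0$,
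$m_3\le3.7R_0$ and $|W|\le5R_0$. Suppose that $R\le0.3$. Then
Eqs.~(\ref{idQ}) and (\ref{idN}) give $|Q|<0.394$ and $|N|>0.975$, so
$2|d|>0.56$ by Eq.~(\ref{tri}). But Eq.~(\ref{idE}) gives
$\sqrt2E<0.54$, which contradicts the alignment. We conclude that
\begin{equation}
F<11.2,\qquad s_{13}|Z|\le5s_{13}<1 .
\end{equation}

Third, we combine the two alignment conditions. By Eq.~(\ref{C1}),
\begin{equation*}
-2\gamma s_{13}=g(z+z^*),\quad
g=\frac{2s_{13}^2}{1-s_{13}^2|Z|^2}\ge2s_{13}^2 .
\end{equation*}
Since $p+2k=2\epsilon F-p^*$, the quantity
$Y=X+2\epsilon F\ex^{-i\delta}$ takes the form
\begin{equation}
\label{Y}
Y=\ex^{i\delta}\big[p+(g+c_{13}^2)Z\big]+\ex^{-i\delta}(p+gZ)^* .
\end{equation}
Put $\lambda=|Y|/c_{13}^2$. We have $\im Y=c_{13}^2\im z$, and
Eq.~(\ref{C1}) gives $s_{13}|\re z|\le|\gamma|/2$. Therefore
\begin{equation}
\label{Zb}
s_{13}^2|Z|^2\le\gamma^2/4+s_{13}^2\lambda^2 .
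\end{equation}
Equation~(\ref{C2}) now yields
$c_{13}^2\lambda\le G(\lambda)+2\epsilon F$, that is,
$\lambda\le\ell(F)$. Inserting Eq.~(\ref{Zb}) in Eq.~(\ref{idA}), we
obtain
\begin{equation}
\label{Alow}
|m_{ee}|^2\ge s_{13}^2+\frac{|p|^2+n(F)}{F}.
\end{equation}
The function $\varphi(x)=|p+xZ|$ of real $x$ is convex, so the slope
of a chord cannot decrease when its end points move to the right. As
$g\ge0$ and $g+c_{13}^2\ge1$, Eq.~(\ref{Y}) implies
\begin{equation*}
\varphi(1)-\varphi(0)\le
\frac{\varphi(g+c_{13}^2)-\varphi(g)}{c_{13}^2}\le\lambda\le\ell(F).
\end{equation*}
Thus $|p+Z|\le|p|+\ell(F)$, and Eq.~(\ref{split2}) gives
\begin{equation}
\label{plow}
|p|\ge\max\{\,k-\epsilon F,\ q(F)\,\}.
\end{equation}

Fourth, we minimize over $F$. If $F\le F_*$, then $|p|\ge p_*$ and
$n(F)\ge n(F_*)$, so $|p|^2+n(F)\ge yF_*\ge yF$. If $F\ge F_*$, then
$|p|\ge q(F)\ge p_*$. The function $q^2+n-yF$ vanishes at $F_*$, and
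by Eq.~(\ref{slopes}) its derivative for $F\ge F_*$ exceeds
$0.42p_*-0.002-0.36p_*>0$. So $|p|^2+n(F)\ge yF$ in this case too.
With Eqs.~(\ref{y}) and (\ref{Alow}) this proves Eq.~(\ref{main}).

For $\theta_{23}=\pi/4$ the bound is the exact minimum. Indeed
\begin{equation}
\label{ext}
\delta=\pm\pi/2,\quad F=F_*,\quad p=-p_*,\quad Z=-\ell_*
\end{equation}
solves Eqs.~(\ref{split2})--(\ref{C2}) and has $|m_{ee}|=B$. This
matrix has $\mu$--$\tau$ reflection symmetry~\cite{mutau}. At the
benchmark $\ell_*=1.500$, $p_*=0.407$ and $F_*=2.473$, so $B=0.280$,
or $14$~meV. In Ref.~\cite{HMVV} the minimum was reached for real
parameters. With the measured $\theta_{13}$ it is reached at maximal
Dirac CP violation, and the minimum for $\sin\delta=0$ corresponds to
a decay rate $3.4$ times larger.

To cover all of Eq.~(\ref{box}), note that $\ell(F)$ grows with
$s_{13}^2$, $\gamma^2$ and $\epsilon F$. Their largest values give
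$\ell_*<1.537$. In Eq.~(\ref{main}) we may replace $s_{13}^2$ by
$0.0204$ and $c_{13}^2\gamma^2/4$ by $0.00542$. The resulting
expression increases with $p_*$ and decreases with $\ell_*$ in the
ranges found above. Setting $p_*=0.3588$ and $\ell_*=1.537$, we find
$B^2>0.05954$, and so
\begin{equation}
\label{num}
|m_{ee}|>0.244\sqrt{\Dma}>12~\textrm{meV}\qquad\textrm{for NH}.
\end{equation}
We do not claim that $B$ is attained for $\theta_{23}\ne\pi/4$.
However, Eq.~(\ref{ext}) with $s_{12}^2=0.322$, $s_{13}^2=0.0204$ and
$\alpha=0.0315$ has $|m_{ee}|=0.259$, so the constant in
Eq.~(\ref{num}) is within about $6\%$ of the best one. The rise from
$0.17$ reflects the better known solar angle: the $\theta_{13}=0$
formula of Ref.~\cite{HMVV} would now give about $0.25$. What
Eq.~(\ref{main}) adds is a proof for the matrices that can fit the
data, to which that formula does not apply.

The IH case is simpler. For $H=M_\nu M_\nu^\dagger$,
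Eq.~(\ref{align}) gives
$3H_{ee}-\mathrm{tr}\,H=2|m_{ee}|^2-|m_{\mu\mu}|^2-|m_{\tau\tau}|^2$.
The left side is fixed by oscillation data, and we get
\begin{equation}
\frac{|m_{ee}|^2}{|\Dma|}\ge
\frac{1-3s_{13}^2-\alpha\cos2\theta_{12}}{2}\qquad\textrm{for IH}.
\end{equation}
With the $3\sigma$ IH ranges of Ref.~\cite{fit} this means
$|m_{ee}|>0.67\sqrt{|\Dma|}$, or about $33$~meV. For both hierarchies
our bounds are consistent with the scan of Ref.~\cite{DGS}.

We return to NH and give up the alignment. One reason to do so is that
the benchmark matrix of Eq.~(\ref{ext}) has $\sum m_i\simeq0.13$~eV.
This is well above the cosmological limit of about $0.06$~eV in
$\Lambda$CDM, and close to the limit with evolving dark
energy~\cite{DESI}. With $d,e,f$ free, Eq.~(\ref{M}) is the most
general symmetric matrix, so what follows is model independent. We
measure the misalignment by
\begin{equation}
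\rho=\frac{\sqrt2\,|d|}{\sqrt{|e|^2+|f|^2}},
\end{equation}
which in the $A_4$ model is a ratio of the VEVs of the $\xi_i$.

We compare a given matrix with the CP conserving matrices that have
the same angles and splittings and
$(\mu_1,\mu_2,\mu_3)=(-\bar m_1,\bar m_2,\bar m_3)$. These are
labeled by $\bar m_1$. Define
\begin{equation}
\label{bar}
\begin{aligned}
\bar P&=c_{12}^2\bar m_1-s_{12}^2\bar m_2, &
\bar A&=c_{13}^2\bar P-s_{13}^2\bar m_3,\\
\bar Q&=c_{12}^2\bar m_2-s_{12}^2\bar m_1, &
\bar N&=c_{13}^2\bar m_3-s_{13}^2\bar P,
\end{aligned}
\end{equation}
together with $\bar R=s_{12}c_{12}(\bar m_1+\bar m_2)$,
$\bar E=c_{13}[\bar R^2+s_{13}^2(\bar m_3+\bar P)^2]^{1/2}$ and
\begin{equation}
\label{rhobar}
\bar\rho=\frac{\sin2\theta_{23}(\bar N-\bar Q)
-2|\cos2\theta_{23}|s_{13}\bar R}{\sqrt2\,\bar E}.
\end{equation}
The function $\bar A$ is negative at $\bar m_1=0$, and its slope is at
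least $c_{13}^2\cos2\theta_{12}-s_{13}^2>0$. We restrict $\bar m_1$ to
the range where $\bar A\ge0$, and call $\rho_c$ the value of
$\bar\rho$ at $\bar A=0$. For $\bar\rho>0$ and $\delta=0$ or $\pi$,
chosen so that $\gamma\cos\delta\ge0$, the comparison matrix has
$|m_{ee}|=\bar A$ and $\rho=\bar\rho$.

In this range $\bar\rho$ is strictly decreasing as long as it is
positive. To see this, divide the numerator and denominator of
Eq.~(\ref{rhobar}) by $\bar m_3$. The ratios $\bar P/\bar m_3$ and
$\bar R/\bar m_3$ increase, because $\bar m_1/\bar m_2$ and
$\bar m_2/\bar m_3$ do. Since $d\bar Q/d\bar m_1=\bar P/\bar m_2$ and
$\bar Q=\bar P+\bar m_2-\bar m_1$, the ratio $\bar Q/\bar m_3$
increases if
\begin{equation*}
\bar P(\bar m_3^2-\bar m_1\bar m_2)>
\bar m_1\bar m_2(\bar m_2-\bar m_1).
\end{equation*}
This holds because the left side is at least
$(1-\alpha)\bar m_3\tan^2\theta_{13}>0.02\,\bar m_3$, while the right
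side is at most $\alpha\bar m_2/2<0.016\,\bar m_3$. As
$\bar m_1\to\infty$, the limit of $\sqrt2\bar\rho$ is at most
$\tan\theta_{12}/c_{13}<1$. Each $\rho_0$ with
$1/\sqrt2\le\rho_0\le\rho_c$ thus equals $\bar\rho$ for exactly one
$\bar m_1$. We denote the corresponding $\bar A$ by $\bar A(\rho_0)$.

Our claim is that, over all masses and CP phases,
\begin{equation}
\label{main2}
\boxed{\;\min_{\rho\le\rho_0}\frac{|m_{ee}|}{\sqrt{\Dma}}
=\bar A(\rho_0)\;}
\end{equation}
for every $\theta_{23}$ in Eq.~(\ref{box}). The comparison matrix
attains this value, so only the lower bound needs proof.

Suppose that $|m_{ee}|<\bar A(\rho_0)$, and choose $\bar m_1$ so that
$\bar A=|m_{ee}|$. Then $\bar\rho>\rho_0\ge1/\sqrt2$, and
Eq.~(\ref{rhobar}) gives $\bar N\ge\bar E$. At fixed masses
$|m_{ee}|\ge c_{13}^2(c_{12}^2m_1-s_{12}^2m_2)-s_{13}^2m_3$
\cite{Vissani}, so $m_i\le\bar m_i$ and $R\le\bar R$. Next,
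$c_{13}^2|P|\le|m_{ee}|+s_{13}^2m_3\le c_{13}^2\bar P$, and hence
$|Q|\le\bar Q$ by Eq.~(\ref{idQ}). Equations~(\ref{idN}) and
(\ref{idE}), applied to both matrices, give
\begin{equation*}
0\le\bar N^2-|N|^2\le\bar R^2-R^2\le\bar E^2-E^2 .
\end{equation*}
With $D=\bar E-E\ge0$ and $\bar N\ge\bar E$, it follows that
\begin{equation*}
|N|^2\ge\bar N^2-2\bar ED+D^2\ge(\bar N-D)^2 .
\end{equation*}
Substituting these bounds in Eq.~(\ref{tri}), we find
\begin{equation*}
2|d|\ge\sqrt2\,\bar\rho\,\bar E-D\ge\sqrt2\,\bar\rho\,E .
\end{equation*}
Thus $\rho\ge\bar\rho>\rho_0$, which proves Eq.~(\ref{main2}).

\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|c|c|c|}\hline
$\rho_0$ & $1/\sqrt2$ & 1 & 1.5 & 2 & 2.85\\ \hline\hline
$\min|m_{ee}|/\sqrt{\Dma}$ & 0.359 & 0.212 & 0.113 & 0.061 & 0\\ \hline
$\bar m_1/\sqrt{\Dma}$ & 1.036 & 0.643 & 0.388 & 0.261 & 0.127\\ \hline
$\sum\bar m_i$ (meV) & 176 & 125 & 94 & 80 & 68\\ \hline
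\end{tabular}
\caption{The minimum in Eq.~(\ref{main2}) at the benchmark, and the
masses of the matrix that attains it.}
\label{tab}
\end{table}

Benchmark values are listed in Table~\ref{tab}. The entry for
$\rho_0=1$ lies below $B=0.280$ because $|e|=|f|$ is no longer
required. The bound is positive precisely for $\rho_0<\rho_c$, and at
the benchmark $\rho_c=2.85$. For the whole region of Eq.~(\ref{box}),
the condition $\bar A=0$ reads
$\bar P=\bar m_3\tan^2\theta_{13}=k\bar R-\epsilon/\bar R$. With
Eq.~(\ref{split}) it gives $\bar m_3<1.022$, $\bar P<0.0251$ and
$\bar R<0.176$. Equations~(\ref{idQ}), (\ref{idN}) and (\ref{idE})
then give $\bar Q<0.121$, $\bar N>0.975$ and $\bar E<0.2356$, so that
\begin{equation}
\rho_c>2.5 .
\end{equation}
The amplitude can therefore vanish only if the $\mu\tau$ entry exceeds
the root mean square of the $e\mu$ and $e\tau$ entries by more than
this factor.

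In summary, the lower bound on \nbb\ in the $A_4$ triplet model needs
neither $b=c$ nor an exactly aligned vacuum. In the aligned model with
NH and the measured $\theta_{13}$, Eq.~(\ref{main}) holds for all CP
phases, is exact at maximal $\theta_{23}$, and gives
$|m_{ee}|>12$~meV. For $\sin\delta=0$ the exact minimum is
Eq.~(\ref{CPC}). Without alignment, Eq.~(\ref{main2}) is the best
possible bound in terms of $\rho$, for any Majorana mass matrix. An
experiment that establishes $|m_{ee}|<12$~meV would exclude the
aligned model for either hierarchy.

\begin{thebibliography}{99}
\bibitem{SV} J.~Schechter and J.~W.~F.~Valle,
Phys.\ Rev.\ D {\bf 25}, 2951 (1982).
\bibitem{Vissani} F.~Vissani, JHEP {\bf 06}, 022 (1999).
\bibitem{fit} F.~Capozzi, E.~Lisi, F.~Marcone and A.~Marrone,
arXiv:2612.34662.
\bibitem{KZ} KamLAND-Zen Collaboration, arXiv:2406.11438.
\bibitem{DG} P.~B.~Denton and J.~Gehrlein, arXiv:2308.09737.
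\bibitem{HMVV} M.~Hirsch, E.~Ma, A.~Villanova del Moral and
J.~W.~F.~Valle, Phys.\ Rev.\ D {\bf 72}, 091301 (2005);
Erratum {\bf 72}, 119904 (2005); hep-ph/0507148.
\bibitem{A4} E.~Ma and G.~Rajasekaran, Phys.\ Rev.\ D {\bf 64}, 113012
(2001); E.~Ma, Phys.\ Rev.\ D {\bf 70}, 031901 (2004).
\bibitem{OB} M.~C.~Oh and S.~Baek, arXiv:0812.2704.
\bibitem{DGS} S.~Dev, R.~R.~Gautam and L.~Singh, arXiv:1303.3092,
Tables 1 and 3.
\bibitem{MR} A.~Merle and W.~Rodejohann, hep-ph/0603111.
\bibitem{BZ} Y.~BenTov and A.~Zee,
Phys.\ Rev.\ D {\bf 84}, 073012 (2011).
\bibitem{GL} W.~Grimus and P.~O.~Ludl, arXiv:1209.2601.
\bibitem{NPZ} H.~Nunokawa, S.~Parke and R.~Zukanovich Funchal,
Phys.\ Rev.\ D {\bf 72}, 013009 (2005).
\bibitem{mutau} P.~F.~Harrison and W.~G.~Scott,
Phys.\ Lett.\ B {\bf 547}, 219 (2002); W.~Grimus and L.~Lavoura,
Phys.\ Lett.\ B {\bf 579}, 113 (2004).
\bibitem{DESI} DESI Collaboration, arXiv:2607.27410.
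\end{thebibliography}
\end{document}
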